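# Commensurators of surface braid groups without curve complex rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kida and Yamagata proved that every isomorphism between finite index subgroups of the pure braid group $P$ of a closed surface is induced by a homeomorphism, when the genus and the number of strands are at least two. They proved the same for the subgroup $P_s$ generated by separating twists. We give one short proof of both statements, using no rigidity theorem for a complex of curves. The proof applies to every injective homomorphism into $P$ from a subgroup that contains powers of the separating twists.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. Let $S$ be $\Sigma$ with marked points $x_1,\dots,x_p$, where $p\ge2$, and let $\mathrm{Mod}^*(S)$ be its extended mapping class group. Using boundary components that isotopies may rotate, as in [KY1], gives the same group. The braid group $B$ is the kernel of $\mathrm{Mod}^*(S)\to\mathrm{Mod}^*(\Sigma)$. The pure braid group $P=P_p\le B$ consists of the elements fixing every $x_i$.

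A *$k$-annulus* is an annulus in $\Sigma$ with noncontractible core that contains exactly $k\ge1$ marked points, all in its interior. It is *separating* if its core is. A *$k$-disc* is a disc that contains exactly $k\geq 2$ marked points, all in its interior. Both are considered up to isotopy in $S$. Write $t_a$ for the Dehn twist about $a$. The *twist* of an annulus $U$ bounded by $a$ and $b$ is $\tau_U=t_at_b^{-1}$, defined up to inversion. The twist of a disc $\Delta$ is $\tau_\Delta=t_{\partial\Delta}$. The subgroup $P_s\le P$ is generated by the twists of all discs and all separating annuli.

Call $\Gamma\le P$ *rich* if it contains a nonzero power of the twist of every 2-disc and of every separating 1-annulus.

**Theorem.** *Let $\Gamma\le P$ be rich and let $f\colon\Gamma\to P$ be an injective homomorphism. There is a unique $\gamma\in\mathrm{Mod}^*(S)$ such that $f(y)=\gamma y\gamma^{-1}$ for all $y\in\Gamma$.*

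Finite index subgroups of $P$ and of $P_s$ are rich, so we recover [KY1, Theorem 1.1] in full.

**Corollary.** *Every isomorphism between finite index subgroups of $P$, or between finite index subgroups of $P_s$, is conjugation by a unique element of $\mathrm{Mod}^*(S)$. Hence $\mathrm{Comm}(P)\cong\mathrm{Comm}(P_s)\cong\mathrm{Mod}^*(S)$.*

**Previous results.** Irmak, Ivanov and McCarthy [IIM] computed $\mathrm{Aut}(P)$ for $p\ge3$. Kida and Yamagata [KY1] proved the Corollary by determining the automorphisms of two new simplicial complexes. A long combinatorial analysis reduces this to two earlier rigidity theorems, one for the curve complex (Ivanov, Korkmaz, Luo) and one for the separating curve complex (Kida [K]). In a second paper [KY2] they treated injections of finite index subgroups of $P$ into $P$, and of $P_s$ into $P_s$.

McLeay's general theorem [Mc] gives $\mathrm{Comm}(P)$ for $g\ge4$ and $p\ge5$, again through the separating curve complex. An [A] and Chen [C] computed $\mathrm{Aut}(P)$ using point-pushing subgroups and the Dehn–Nielsen–Baer theorem. Chen's proof is short, but it relies on the cohomology of the whole group $P$ and does not treat finite index subgroups or $P_s$.

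**What is new.** The proof below replaces both the combinatorial analysis and the two rigidity theorems by three short arguments:

1. $f$ preserves the point-pushing subgroups (§4).
2. Comparing two forgetful maps on the stabilizer of a 2-disc produces an automorphism of a whole surface group, and hence a homeomorphism (§5).
3. After correcting by this homeomorphism, $f$ moves the lifts of a filling system of curves by deck transformations. Crossing lifts are moved by the same one, so $f$ is a conjugation (§6).

The argument is the same for all $g$ and $p$, and for $P$ and $P_s$. It also gives the results on injections from [KY2]. To my knowledge the statement for rich subgroups is new.

No result of [KY1] or [KY2] is used, but several ideas are borrowed. Lemma 2 condenses the twist characterization of [IIM] and [KY1, §7], including a rank argument of Irmak. The configuration in Lemma 4 is the hexagon of [KY1, §4.2], used differently. Comparing forgetful maps along the diagonal is a familiar device in anabelian geometry [Mo].

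## 2. Background and notation

We use basic properties of Dehn twists [FM, Chapter 3] and four standard facts.

**Point pushing** [FM, §§4.2, 8.1, 8.2]. Forgetting $x_i$ gives a surjection $q_i\colon P_p\to P_{p-1}$. Its kernel is the free group
$$F_i=\pi_1(X_i,x_i),\qquad X_i=\Sigma\setminus\{x_j:j\ne i\},$$
and $P_1=\pi_1(\Sigma)$. Mapping classes fixing $x_i$ act on $F_i$ by conjugation exactly as they act on $\pi_1(X_i,x_i)$, and this action is faithful. A nonzero power of the twist of an annulus lies in $F_i$ exactly when the only marked point of the annulus is $x_i$.

By induction, $P_k$ is torsion-free and contains no $\mathbb Z^{k+1}$. So an element of $P_k$ that centralizes a subgroup isomorphic to $\mathbb Z^k$ has a nonzero power in that subgroup.

**Nielsen–Thurston theory** [BLM], [I]. A mapping class has a canonical reduction system, which is shared by its nonzero powers and preserved by its centralizer. Some power acts on each complementary component as the identity or as a pseudo-Anosov map. If there is no pseudo-Anosov component, some power is a multitwist. In particular, a mapping class fixing every curve disjoint from a multicurve $C$ has a power that is a multitwist about $C$. The centralizer of a pseudo-Anosov map is virtually cyclic.

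**Trees** [KLS, Theorem 4.1 and §7]. Let $Y$ be a 1-annulus of the marked surface obtained by forgetting $x_i$. Define a graph $\mathcal T_Y$ as follows. Its vertices are the annuli of $S$ that become $Y$ when $x_i$ is forgotten. An edge joins $U$ to $U\cup V$ whenever $V$ is a 1-annulus containing $x_i$ that is attached to $U$ along a boundary curve.

Then $\mathcal T_Y$ is $F_i$-equivariantly isomorphic to the Bass–Serre tree dual to the lifts of $\partial Y$ in the universal cover of $X_i$. (A vertex records the region in which the base point lies.) The 2-annuli correspond to the regions above $Y$. The stabilizer in $F_i$ of such a 2-annulus consists of the pushes along loops in it.

**Nielsen's theorem.** Let $Z$ be an orientable surface of finite type with $\chi(Z)<0$. An injective endomorphism of $\pi_1(Z,x)$ that takes peripheral elements to peripheral elements is induced by a homeomorphism fixing $x$. Indeed, it is induced by a finite covering $Z\to Z$ [H, Theorem 13.1], which has degree one because $\chi(Z)\ne0$.

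**Conventions.** Fix $\Gamma$ and $f$ as in the Theorem. We may compose $f$ with conjugation by any element of $\mathrm{Mod}^*(S)$. The letter $n$ always denotes a sufficiently divisible positive integer, depending on the finitely many twists under discussion.

The first lemma gives the uniqueness of $\gamma$.

**Lemma 1.** *The centralizer of $\Gamma\cap F_1$ in $\mathrm{Mod}^*(S)$ is trivial.*

*Proof.* Let $\gamma$ centralize $\Gamma\cap F_1$, and let $V$ be a separating 1-annulus containing $x_1$. Then $\gamma$ preserves $V$, so it fixes $x_1$. Roots are unique in $F_1$, so the automorphism $\gamma_*$ fixes every $F_1$-conjugate of $\tau_V$. For $u\in F_1$, the element $u^{-1}\gamma_*(u)$ therefore commutes with all these conjugates, and is trivial. Thus $\gamma_*$ is the identity and $\gamma=1$. ∎

**Chains.** A *chain* is a sequence of disjoint separating curves $a_0,\dots,a_p$, ordered from left to right, such that $a_{k-1}$ and $a_k$ bound a 1-annulus $U_k$. Any separating 1-annulus, and any two adjacent ones, extend to a chain. Put
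$$\tau_k=t_{a_{k-1}}t_{a_k}^{-1},\qquad A=\langle\tau_1,\dots,\tau_p\rangle\cong\mathbb Z^p.$$
The subgroup $A\cap\Gamma$ has finite index in $A$. A multitwist *involves* a curve if the exponent of that curve is nonzero.

Each $a_j$ can be replaced by a curve $a_j'$ crossing it, so as to give another chain. To find $a_j'$, apply a pseudo-Anosov map of the component of $S\setminus\bigcup_{k\ne j}a_k$ containing $a_j$. Let $s_j$ be the twist of a 1-annulus of the new chain that has $a_j'$ in its boundary. Since $a'_j$ misses all the other curves, we have:

> **(1)** For $w\in A$, the commutator $[w,s_j^n]$ is supported near $a_j\cup a_j'$. It is nontrivial exactly when $w$ involves $a_j$.

Put $M_i=f^{-1}(F_i)$. This is a free normal subgroup of $\Gamma$.

> **(2)** $M_i$ does not contain two nontrivial elements supported on opposite sides of a curve $a_k$.

Indeed, such elements commute, so they have a common nonzero power. This power fixes every curve disjoint from $a_k$, so a further power lies in $\langle t_{a_k}\rangle\cap P=1$. But $P$ is torsion-free.

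## 3. Annuli go to annuli

**Lemma 2.** *For each separating 1-annulus or 2-annulus $W$, there is an annulus $W^*$ such that $f(\tau_W^n)$ is a nonzero power of $\tau_{W^*}$.*

*Proof.* It suffices to treat the three annuli $W_1=U_k$, $W_2=U_{k+1}$ and $W_3=U_k\cup U_{k+1}$ of a chain. Put $z_r=f(\tau_{W_r}^n)$. These three elements commute, $z_3=z_1z_2$, and no two of them have a common nonzero power. Say that $y\in P\setminus\{1\}$ is *tied* to $z_r$ if every element commuting with $z_r$ has a nonzero power commuting with $y$.

*Claim: if $y$ is tied to $z_r$, then $y$ and $z_r$ have a common nonzero power.* The element $y$ centralizes a finite index subgroup of $f(A\cap\Gamma)\cong\mathbb Z^p$. So a nonzero power of $y$ equals $f(w)$ for some $w\in A\cap\Gamma$. If $a_j\not\subset\partial W_r$, then $s_j$ commutes with $\tau_{W_r}$, and hence $s_j^n$ commutes with $w$. By (1), $w$ does not involve $a_j$. Thus $w$ is a power of $\tau_{W_r}$, proving the claim.

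Suppose that some $z_r$ has a pseudo-Anosov component $R$. Write a power of $z_r$ as $yy'$, with $y$ supported in $R$ and $y'$ supported outside $R$. In $\mathrm{Mod}^*(\Sigma)$ the images of $y$ and $y'$ are inverse to each other. So the image of $y$ fixes every curve disjoint from $\partial R$, and has a power that is a multitwist about $\partial R$. Replacing $y$ by a power and correcting by twists about $\partial R$, we may assume that $y\in P$.

Any element commuting with $z_r$ has a power that preserves $R$ and agrees on $R$ with a power of $y$, up to boundary twists. Hence $y$ is tied to $z_r$. This observation applies in particular to the other two $z$'s. Since $z_3=z_1z_2$, one of them, say $z_{r'}$, also has $R$ as a pseudo-Anosov component. Then $y$ is tied to $z_{r'}$ as well. By the claim, $z_r$ and $z_{r'}$ have a common nonzero power, a contradiction.

So, after increasing $n$, each $z_r$ is a nontrivial multitwist. It is trivial in $\mathrm{Mod}^*(\Sigma)$, so it involves either the boundary of a disc or both boundary curves of an annulus. The twist of that disc or annulus is tied to $z_r$. By the claim, after increasing $n$ again, $z_r$ is a power of that twist.

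The disc case cannot occur. Since $z_3=z_1z_2$, a second $z_{r'}$ would involve the boundary of the disc, and would then be a power of the same twist. ∎

The map $W\mapsto W^*$ is injective because $f$ is, and
$$(yW)^*=f(y)W^*\qquad(y\in\Gamma).\tag{3}$$

**Lemma 3.** *For every chain, $U_1^*,\dots,U_p^*$ are 1-annuli containing distinct marked points. The annuli $U_k^*$ and $U_{k+1}^*$ are adjacent, with union $(U_k\cup U_{k+1})^*$.*

*Proof.* Fix $i$. Since $P_{p-1}$ contains no $\mathbb Z^p$, there is a nontrivial $w\in A\cap M_i$. If $w$ involved two nonconsecutive curves $a_j$ and $a_l$, then the elements $[w,s_j^n]$ and $[w,s_l^n]$ of $M_i$ would contradict (2). So $w$ is a power of some $\tau_k$, and the only marked point of $U_k^*$ is $x_i$. Different $i$ give different $k$, which proves the first statement.

The product $f(\tau_k^n)f(\tau_{k+1}^n)$ of commuting multitwists involves only two curves, by Lemma 2. So $U_k^*$ and $U_{k+1}^*$ share a boundary curve, which cancels in the product. They lie on opposite sides of it because they contain different marked points. The second statement follows. ∎

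## 4. Point-pushing subgroups are preserved

Fix a chain. Let $\mathcal U$ be the set of 1-annuli whose core is isotopic in $\Sigma$ to $a_0$. Extending such an annulus to a chain shows that it has the form $bU_k$ with $b\in B$.

**Lemma 4.** *After conjugating $f$, the annuli $U$ and $U^*$ contain the same marked point for every $U\in\mathcal U$.*

*Proof.* Take an arc that crosses the chain once and passes through all the marked points. Let $h_1,\dots,h_{p-1}$ be the half twists along its segments between marked points. An *end push* is a push of the point in $U_1$ along a loop to the left of $a_1$, or of the point in $U_p$ along a loop to the right of $a_{p-1}$.

The $h_k$ and the end pushes generate $B$. Indeed, the $h_k$ generate the braid group of a disc around the arc. This disc and the two ends of the surface cover everything except a disc without marked points. So the generated group contains every $F_i$, hence contains $P$, and it induces all permutations.

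For $b\in B$, let $\lambda(b)$ be the list of the marked points of $(bU_1)^*,\dots,(bU_p)^*$. By Lemma 3 it is an ordering of all the marked points. An end push $u$ changes only one annulus of the chain, so $\lambda(bu)=\lambda(b)$. Likewise, $\lambda(bh_k)$ is either $\lambda(b)$, or $\lambda(b)$ with entries $k$ and $k+1$ exchanged.

We show that the exchange always happens. Then $\lambda(b)$ transforms under the generators exactly as the list of marked points of $bU_1,\dots,bU_p$ does. The two lists thus differ by a permutation of the marked points that is independent of $b$, and we remove it by conjugating $f$.

*The case $k=1$.* Replacing the chain by its image under $b$, we may assume $b=1$. Put $U=U_2$, $U'=h_1U_2$ and $D=U_1\cup U_2$. We must show that $U^*$ and $U'^*$ contain different marked points.

There are disjoint arcs $e,e'$ in $D$, running from $a_2$ to the two marked points of $D$, such that $U$ and $U'$ are regular neighbourhoods of $a_2\cup e$ and $a_2\cup e'$. Join the two marked points by an arc $c$ to the left of $a_2$, with interior disjoint from $e\cup e'$. Choose $c$ to run once over a handle, so that it cannot be homotoped into $D$. Let $E$, $E'$ and $\Delta$ be regular neighbourhoods of $a_2\cup e\cup c$, of $a_2\cup e'\cup c$, and of $c$. Then $E$ and $E'$ are 2-annuli, and
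$$E\supset U\subset D\supset U'\subset E'.$$
The element $\tau_\Delta^n$ preserves $E$ and $E'$, but not $D$.

Each of the four inclusions divides a 2-annulus into the first two annuli of a chain that continues with $U_3,\dots,U_p$. By Lemma 3, the annuli $E^*$, $D^*$ and $E'^*$ therefore contain the same two marked points, say $x_i$ and $x_j$. Suppose that $U^*$ and $U'^*$ both contain $x_j$. Then
$$E^*,\ U^*,\ D^*,\ U'^*,\ E'^*$$
is a path without backtracking in a tree $\mathcal T_Y$ associated with forgetting $x_i$. The element $f(\tau_\Delta^n)$ fixes both ends of the path. So it acts on this tree and fixes the midpoint $D^*$. By (3), $\tau_\Delta^n$ preserves $D$, a contradiction.

*From $k$ to $k+1$.* Suppose that $h_k$ always exchanges entries, but that $\lambda(bh_kh_{k+1})=\lambda(bh_k)$ for some $b$. Then $\lambda(bh_kh_{k+1}h_k)=\lambda(b)$. On the other hand, $\lambda(bh_{k+1}h_kh_{k+1})$ differs from $\lambda(b)$ in entry $k$. This contradicts the braid relation. ∎

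**Lemma 5.** *With this normalization, $f(\Gamma\cap F_i)\subset F_i$ for every $i$.*

*Proof.* Put $\rho=q_i\circ f$, whose kernel is $M_i$, and let $u\in\Gamma\cap F_i$. We first show that $\rho(u^2)$ commutes with $\rho(\tau_U^n)$ for each $U\in\mathcal U$.

If $x_i\in U$, then $\rho(\tau_U^n)=1$ by Lemma 4. Otherwise $U$ and $uU$ are vertices of one tree $\mathcal T_Y$. By Lemmas 3 and 4, the images under $*$ of adjacent vertices differ by a 1-annulus containing $x_i$. So $U^*$ and $(uU)^*=f(u)U^*$ become the same annulus when $x_i$ is forgotten. Thus $\rho(u)$ preserves this annulus, and $\rho(u^2)$ commutes with its twist.

Now take a chain of annuli in $\mathcal U$ with $x_i\in U_1$. The group $\rho(A\cap\Gamma)$ has rank $p-1$, because $M_i$ is free. Hence a nonzero power of $\rho(u^2)$ equals $\rho(w)$ for some $w\in A\cap\Gamma$. For $l\ge2$ it commutes with $\rho(s_l^n)$, so $[w,s_l^n]\in M_i$. This commutator is supported to the right of $a_1$, while $\tau_1^n\in M_i$ is supported to the left. By (2) and (1), $w$ does not involve $a_l$. So $w$ is a power of $\tau_1$. Therefore $\rho(u)$ has finite order, and is trivial. ∎

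In particular, $W$ and $W^*$ now contain the same marked points for every separating 1-annulus or 2-annulus $W$.

**Lemma 6.** *If $\Delta$ is a 2-disc, then $f(\tau_\Delta^n)$ is a nonzero power of $\tau_{\Delta^*}$ for a 2-disc $\Delta^*$ with the same marked points.*

*Proof.* Let the marked points be $x_i$ and $x_j$. By Lemma 5, $z=f(\tau_\Delta^n)$ lies in $F_i\cap F_j$. For any separating 2-annulus $D\supset\Delta$, the element $z$ preserves $D^*$. So it is the push of $x_i$ along a loop in the pair of pants $D^*\setminus\{x_j\}$.

If $z$ is pseudo-Anosov on $D^*$, then its canonical reduction system is $\partial D^*$. This happens for at most one $D$, so choose another. A pure mapping class of a four-holed sphere that is not pseudo-Anosov is a power of a Dehn twist. So the loop is a power of a simple loop around one of the three holes of $D^*\setminus\{x_j\}$. Since $q_j(z)=1$, that hole is $x_j$. ∎

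Formula (3) holds for 2-discs too.

## 5. Finding the homeomorphism

Let $Z=\Sigma\setminus\{x_3,\dots,x_p\}$, so that $Z=\Sigma$ if $p=2$. Write $\bar y=q_2(y)$, and put
$$\Pi=q_2(F_1)=\pi_1(Z,x_1).$$

Fix a 2-disc $\Delta$ containing $x_1$ and $x_2$. The twists of all such discs form the conjugacy class in $F_1$ of a simple loop around $x_2$. So $F_1$ acts transitively on these discs, and the stabilizer of $\Delta$ in $F_1$ is $\langle\tau_\Delta\rangle$. The same holds for $F_2$. Consequently:

> **(4)** Two elements of $P$ that preserve the same 2-disc containing $x_1$ and $x_2$ have the same image under $q_1$ if and only if they have the same image under $q_2$.

**Lemma 7.** *After conjugating $f$ by a mapping class fixing $x_1$ and $x_2$, the following hold.*

*(a) $\overline{f(u)}=\bar u$ for all $u\in\Gamma\cap F_1$.*

*(b) For each separating 2-annulus $D\supset\Delta$, the annuli $D$ and $D^*$ become equal when $x_1$ is forgotten.*

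*Proof.* By Lemma 5, the formula $\phi(\bar y)=\overline{f(y)}$ defines a homomorphism on $q_2(\Gamma)$. It maps $q_2(\Gamma\cap F_1)$ into $\Pi$. We will extend this restriction to all of $\Pi$.

Let $\Gamma_\Delta$ be the stabilizer of $\Delta$ in $\Gamma$. Then $\phi$ is injective on $q_2(\Gamma_\Delta)$. Indeed, if $y\in\Gamma_\Delta$ and $\phi(\bar y)=1$, then $y$ and $\tau_\Delta^n$ are commuting elements of the free group $M_2$. So $y$ has a nonzero power in $\langle\tau_\Delta\rangle$, and $\bar y=1$.

Let $\mathcal S\subset\Pi$ be the set of simple loops that are separating and noncontractible in $\Sigma$. It is invariant under conjugation. Shrinking $\Delta$ to $x_1$ shows that each $\sigma\in\mathcal S$ equals $\bar\tau_D$ for a separating 2-annulus $D\supset\Delta$. Dividing $D$ into two 1-annuli shows that also $\sigma=\bar\tau_V$, where $V$ is the one containing $x_1$. So $\sigma^n$ lies in both $q_2(\Gamma_\Delta)$ and $q_2(\Gamma\cap F_1)$.

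We claim that for each $\alpha\in\Pi$ there is a unique $\theta(\alpha)\in\Pi$ with
$$\phi(\alpha\sigma^n\alpha^{-1})=\theta(\alpha)\,\phi(\sigma^n)\,\theta(\alpha)^{-1}\qquad\text{for all }\sigma\in\mathcal S,\tag{5}$$
where $n$ may depend on $\alpha$ and $\sigma$.

For existence, choose $u\in F_1$ with $\bar u=\alpha$. By transitivity, choose $v\in F_1$ with $(u\Delta)^*=v\Delta^*$. Given $\sigma=\bar\tau_D$ as above, put $y=\tau_D^n$, with $n$ such that $y$ and $uyu^{-1}$ lie in $\Gamma$. The two elements
$$f(uyu^{-1})\qquad\text{and}\qquad vf(y)v^{-1}$$
both preserve $v\Delta^*$. By Lemma 5, both have image $q_1(f(y))$ under $q_1$. By (4), they have the same image under $q_2$. This is (5), with $\theta(\alpha)=\bar v$.

For uniqueness, take noncommuting $\sigma,\sigma'\in\mathcal S$. By injectivity on $q_2(\Gamma_\Delta)$, the elements $\phi(\sigma^n)$ and $\phi(\sigma'^n)$ of $\Pi$ do not commute. So their common centralizer in $\Pi$ is trivial. The claim follows.

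By uniqueness, $\theta$ is an endomorphism of $\Pi$ that agrees with $\phi$ on $q_2(\Gamma\cap F_1)$. If $\theta(\alpha)=1$, then (5) and injectivity on $q_2(\Gamma_\Delta)$ show that $\alpha$ commutes with $\sigma^n$ and $\sigma'^n$, so $\alpha=1$. Thus $\theta$ is injective. A simple loop around a puncture $x_j$ of $Z$ is the image of the twist of a 2-disc containing $x_1$ and $x_j$. So $\theta$ preserves peripheral elements, by Lemma 6.

By Nielsen's theorem, $\theta$ is induced by a homeomorphism of $(Z,x_1)$. Isotope it to fix $x_2$ as well, obtaining $\gamma\in\mathrm{Mod}^*(S)$. Multiplying $\gamma$ by an element of $F_2$, we may assume that $\gamma\Delta=\Delta^*$. Replace $f$ by $\gamma^{-1}f(\cdot)\gamma$. Then (a) holds and $\Delta^*=\Delta$.

For $D\supset\Delta$, the elements $\tau_D^n$ and $f(\tau_D^n)$ now both preserve $\Delta$. They have the same image under $q_2$, by (a) and because $\bar\tau_D^{\,n}\in q_2(\Gamma\cap F_1)$. By (4) they have the same image under $q_1$, which gives (b). ∎

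## 6. End of the proof

Choose two simple closed curves $\beta_1,\beta_2$ that fill $Z$ and are separating and noncontractible in $\Sigma$. For example, take one such curve and its image under a high power of a pseudo-Anosov map. Give $Z$ a complete hyperbolic metric of finite area and make both curves geodesic. After moving the metric and the curves by an isotopy, we may assume that they cross at $x_2$.

Let $Y_1,Y_2$ be thin collars of $\beta_1,\beta_2$. They are 1-annuli of the surface in which $x_1$ is forgotten. Their lifts to $\widetilde Z=\mathbb H^2$ will be called *strips*. A side of a $Y_1$-strip and a side of a $Y_2$-strip cross at most once.

Recall that $X_1=Z\setminus\{x_2\}$. Its universal covering factors as
$$\widetilde X_1\xrightarrow{\ \pi\ }\mathbb H^2\setminus\{\text{lifts of }x_2\}\longrightarrow X_1,$$
and the deck group of $\pi$ is $K=\ker(F_1\to\Pi)$. A *line of type $k$* is a component of the preimage of $\partial Y_k$ in $\widetilde X_1$. These lines are the edges of the tree $\mathcal T_k=\mathcal T_{Y_k}$. The map $\pi$ takes each line homeomorphically onto a side of a strip, so two lines cross at most once.

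Each line $\ell$ is stabilized by a nontrivial element $w_\ell\in\Gamma\cap F_1$. Indeed, if $\ell$ is the edge from $U$ to $U\cup V$, take $w_\ell=\tau_V^n$.

Shrinking $\Delta$ to $x_2$ shows that $\mathcal T_k$ has a vertex $D\supset\Delta$. By Lemma 7(b), $D^*$ is again a vertex of $\mathcal T_k$. By Lemmas 3 and 5, the map $*$ takes edges to edges. So it embeds $\mathcal T_k$ in itself, equivariantly in the sense of (3). Write $\ell^*$ for the image of a line $\ell$.

**Step 1. For each line $\ell$ there is a unique $u_\ell\in K$ with $\ell^*=u_\ell\ell$.**

The element $f(w_\ell)$ stabilizes $\ell^*$, and $\overline{f(w_\ell)}=\bar w_\ell\neq1$ by Lemma 7(a). So $\pi(\ell)$ and $\pi(\ell^*)$ are sides of the same strip, namely the one around the axis of $\bar w_\ell$.

To see that they are the same side, let $U$ be the endpoint of the edge $\ell$ that is a 1-annulus, and let $\ell'$ be another edge at $U$. View $U$ and $U^*$ as regions of $\widetilde X_1$. Each projects homeomorphically onto a component of the complement of the $Y_k$-strips, since these components are simply connected and contain no lift of $x_2$. Both components border the two distinct strips determined by $\ell$ and $\ell'$, so they coincide. Hence $\pi(\ell^*)=\pi(\ell)$. Finally, $K$ acts simply transitively on the lines above $\pi(\ell)$.

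**Step 2. If $\ell$ crosses $m$, then $u_\ell=u_m$.**

Say $\ell$ has type 1 and $m$ has type 2. The lines of type 1 crossing $m$ form the axis in $\mathcal T_1$ of any nontrivial element of $F_1$ stabilizing $m$. The same holds for $m^*$. The equivariant embedding $*$ takes the axis of $w_m$ to the axis of $f(w_m)$, and $f(w_m)$ stabilizes $m^*$. So $\ell^*$ crosses $m^*$.

Let $\xi=\ell\cap m$ and $\xi^*=\ell^*\cap m^*$. Both points project to the unique crossing point of $\pi(\ell)$ and $\pi(m)$. Since $\pi$ is injective on $\ell^*$ and on $m^*$, we get
$$u_\ell\,\xi=\xi^*=u_m\,\xi.$$
Deck transformations act freely, so $u_\ell=u_m$.

**Step 3. Conclusion.**

The graph $\partial Y_1\cup\partial Y_2$ cuts $X_1$ into discs and once-punctured discs. It is therefore connected and its fundamental group surjects onto that of $X_1$. So the union of all the lines is connected. By Step 2, $u_\ell$ is independent of $\ell$. Conjugating $f$ by the inverse of this element, we may assume that $\ell^*=\ell$ for every line.

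For $v\in\Gamma\cap F_1$ we then have $f(v)\ell=(v\ell)^*=v\ell$ for every $\ell$. The deck transformation $v^{-1}f(v)\in F_1$ thus fixes every crossing point, so $f(v)=v$.

Finally, for $y\in\Gamma$ and $v\in\Gamma\cap F_1$,
$$f(y)\,v\,f(y)^{-1}=f(yvy^{-1})=yvy^{-1}.$$
So $y^{-1}f(y)$ centralizes $\Gamma\cap F_1$, and $f(y)=y$ by Lemma 1. We have changed $f$ only by conjugations in $\mathrm{Mod}^*(S)$, so the original $f$ is such a conjugation. ∎
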